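\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cX}{{\cal X}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Ov}{\mathrm{Ov}}
\newcommand{\Cr}{\mathrm{Cr}}

\begin{document}

\title{The pressureless Euler equations in several dimensions:\\
global sticky and entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial value problem for the pressureless Euler equations in $\R^d$, which are the equations of motion of action minimizing paths in the Wasserstein space. Our main result is that, for $d\ge 2$ and generic smooth initial velocities, there is a global weak solution whose particles stick together whenever they meet. Without any genericity assumption, we show that an absolutely continuous, compactly supported density and a bounded velocity of bounded variation always give rise to a global weak solution satisfying every convex entropy inequality. In both cases the solution can be taken arbitrarily close to free flight, so neither stickiness nor the entropy inequalities give uniqueness. The proofs apply Baire's theorem to a space of probability measures on paths in which the initial data are held fixed.
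\end{abstract}

\section{Introduction}
This paper is concerned with the pressureless Euler equations
\begin{equation}\label{Euler}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho v)=0\\
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)=0
\end{cases},\quad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
for a given initial probability measure $\rho_0$ and initial velocity $v_0$. This is the case $p=2$, $V=0$ of the Euler-Poisson system that Hynd and Kim \cite{HK}, following Gangbo, Nguyen and Tudorascu \cite{GNT}, derive for action minimizing paths in the Wasserstein space. There the density is prescribed at one end of a time interval, the velocity is a gradient at the other, and mass travels along minimizing characteristics, which do not cross in between. In the initial value problem the characteristics
$$
\ell_y(t):=y+tv_0(y)
$$
do cross. Free flight then assigns several velocities to one point and ceases to solve \eqref{Euler}. In the model that goes back to Zel'dovich \cite{Z}, particles that meet stick together and conserve momentum. Whether this rule leads to a global solution in several dimensions is the question we take up.

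We will look for solutions in Lagrangian form. That is, we seek a Borel map $X:[0,\infty)\times\R^d\to\R^d$, Lipschitz in $t$, with $X(0,y)=y$ and
\begin{equation}\label{Flow}
\partial_tX(t,\cdot)=\E_{\rho_0}[\,v_0\,|\,X(t,\cdot)],\quad\text{a.e. } t>0.
\end{equation}
Then $\partial_tX=v(t,X)$ for a Borel map $v$, and we set $\rho_t:=X(t,\cdot)_\#\rho_0$. We call $X$ an {\it entropy solution} if in addition
\begin{equation}\label{Entropy}
\int_0^\infty\!\!\int_{\R^d}S(v)\,(\partial_t\varphi+v\cdot\nabla\varphi)\,d\rho_t\,dt+\int_{\R^d}S(v_0)\varphi(0,\cdot)\,d\rho_0\ge0
\end{equation}
for every convex $S:\R^d\to\R$ and every nonnegative $\varphi\in C^\infty_c([0,\infty)\times\R^d)$; these inequalities appear in \cite{Bou}. Affine $S$ give the weak form of \eqref{Euler} with its initial conditions, and $S(v)=|v|^2/2$ gives the local energy inequality. We call $X$ {\it sticky} if, for all $y,y'$ outside one $\rho_0$ null set and all $s\ge0$,
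$$
X(s,y)=X(s,y')\quad\Longrightarrow\quad X(t,y)=X(t,y')\ \text{ for all } t\ge s.
$$

Throughout, $\rho_0$ is absolutely continuous with bounded support, and $v_0$ is bounded on this support. For our main result we also suppose that the density of $\rho_0$ is positive on an open set $D$ and zero elsewhere, and that $v_0\in C^1(\R^d;\R^d)$. Two distinct particles $y,y'\in D$ {\it meet} at time $t$ if $\ell_y(t)=\ell_{y'}(t)$. A particle $y$ is {\it regular} at time $t$ if $\det(I+t\nabla v_0(y))\neq0$. We say $v_0$ is {\it generic} if almost every $y\in D$ has the following two properties.
\begin{itemize}
\item[(G1)] Whenever $y$ meets a particle $y'$, at least one of the two is regular at that time.
\item[(G2)] For each open interval $I\subset(0,\infty)$, consider the particles $y'$ that meet $y$ at a time in $I$ at which $y'$ is regular. Either there are none, or the vectors $(y'-y,v_0(y')-v_0(y))$ span $\R^{2d}$.
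\end{itemize}

\begin{thm}\label{thm1}
Assume $d\ge2$ and that $v_0$ is generic. Then there is a global sticky entropy solution $X$. Given $T,\epsilon>0$, it can be chosen so that
\begin{equation}\label{Close}
\int_{\R^d}\max_{0\le t\le T}|X(t,y)-\ell_y(t)|\,d\rho_0(y)<\epsilon.
\end{equation}
\end{thm}
\noindent The terminology is justified by the next statement.
\begin{prop}\label{GenProp}
Let $v\in C^\infty(\R^d;\R^d)$. For Lebesgue almost every polynomial map $P:\R^d\to\R^d$ of degree at most $2d+4$, the velocity $v_0=v+P$ is generic.
\end{prop}

When $d=1$, sticky solutions exist for general data. This was proved by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}; see \cite{NS} for an approach through the Wasserstein space, and \cite{Der,H} for equation \eqref{Flow}. These arguments depend on the order of the real line. Sever \cite{Sev} proposed a Lagrangian approach in several dimensions, but Bressan and Nguyen \cite{BN} later found data with a smooth density and a continuous velocity for which no sticky solution exists, even locally in time. They also found such data with two sticky solutions. So Theorem \ref{thm1} cannot hold for all continuous velocities.

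The closest positive result we know is due to Bianchini and Daneri \cite{BD}. They introduce a compact class of dissipative measures on paths, and show that for initial data in a dense $G_\delta$ set of probability measures on phase space, the only such measure is free flight and it is sticky. Their result thus concerns data whose characteristics miss each other. For smooth data whose characteristics cross, the available global solutions are of a weaker kind. Cavalletti, Sedjro and Westdickenberg \cite{CSW} construct measure-valued solutions. The convex integration in \cite{CFGS} gives weak solutions that may gain energy initially, and dissipative ones for specially constructed data. We are not aware of an existence theorem for \eqref{Entropy} with general smooth data when $d\ge2$.

Our second result supplies one. It needs neither genericity nor an open set $D$, only the condition that
\begin{equation}\label{Lusin}
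\text{there are } v_1,v_2,\ldots\in C^1(\R^d;\R^d)\text{ with } v_0(y)\in\{v_1(y),v_2(y),\ldots\}\text{ for $\rho_0$ a.e. } y.
\end{equation}
This holds whenever $v_0\in BV_{loc}$, and in particular for Sobolev velocities (Chapter 6 of \cite{EG}).

\begin{thm}\label{thm2}
Assume $d\ge1$ and \eqref{Lusin}. Then there is a global entropy solution $X$. Given $T,\epsilon>0$, it can be chosen so that \eqref{Close} holds.
\end{thm}

\begin{cor}\label{NonUniq}
Suppose free flight is not monokinetic, in the sense of section \ref{Basic}. Then Theorems \ref{thm1} and \ref{thm2} each provide infinitely many distinct pairs $(\rho,v)$. In the setting of Theorem \ref{thm1}, this is the case as soon as two particles meet at a time when both are regular.
\end{cor}

The idea behind both theorems is that overlapping streams can steer each other. A particle that absorbs a little mass from another stream changes its velocity slightly. We use such small kicks to gather the mass on finitely many moving hyperplanes for Theorem \ref{thm2}, and on finitely many lines for Theorem \ref{thm1}. Hyperplanes pass through each other in zero time, and generic lines do not meet at all. Baire's theorem then removes the remaining errors.

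This use of category to produce weak solutions follows De Lellis and Sz\'ekelyhidi \cite{DS}. Its application to dissipative measures on paths follows \cite{BD}, the difference being that we may not perturb the data. We do not treat forces or singular initial densities, and we do not know whether every smooth velocity admits a sticky solution.

Section \ref{Basic} describes the measures on paths and three functionals that detect whether they are solutions. Section \ref{Clusters} introduces our approximate solutions and the ways we perturb them. Proposition \ref{GenProp} is proved in section \ref{Examples}, Theorem \ref{thm2} in section \ref{EntSec}, and Theorem \ref{thm1} in section \ref{StickySec}.

\section{Basic properties}\label{Basic}
Fix $R$ larger than $|y|$ and $|v_0(y)|$ on the support of $\rho_0$. Let $\Gamma$ be the set of $R$-Lipschitz paths $\gamma:[0,\infty)\to\R^d$ with $|\gamma(0)|\le R$. It is compact and metrizable under locally uniform convergence. Let $\cF_t$ be the $\sigma$-algebra generated by the {\it future} $\gamma|_{[t,\infty)}$. We write $\cD$ for the set of probability measures $\eta$ on $\Gamma$ under which $\gamma(0)$ has law $\rho_0$ and
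\begin{equation}\label{Bary}
\gamma(t)=\E\left[\gamma(0)+tv_0(\gamma(0))\,|\,\cF_t\right],\quad t\ge0.
\end{equation}
Free flight belongs to $\cD$. To each $\eta$ we associate the measure $f_\eta$ on $[0,\infty)\times\R^d\times\R^d$ given by
$$
\int\Phi\,df_\eta=\int_\Gamma\int_0^\infty\Phi(t,\gamma(t),\dot\gamma(t))\,dt\,d\eta(\gamma).
$$
Convergence of finite measures is narrow unless stated otherwise, and $\|\cdot\|$ is the total variation.

\begin{lem}\label{DLem}
The set $\cD$ is compact, and $\eta\mapsto f_\eta$ is continuous on $\cD$ when tested against compactly supported continuous functions. For $\eta\in\cD$,
$$
\dot\gamma(t)=V_t:=\E[v_0(\gamma(0))\,|\,\cF_t],\quad\text{a.e. } t,
$$
and for $S,\varphi$ as in \eqref{Entropy},
\begin{equation}\label{KinEnt}
\int S(v)(\partial_t\varphi+v\cdot\nabla\varphi)\,df_\eta+\int S(v_0)\varphi(0,\cdot)\,d\rho_0\ge0.
\end{equation}
\end{lem}
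\begin{proof}
Test \eqref{Bary} against continuous functions of $\gamma|_{[t,\infty)}$. As the law of $\gamma(0)$ is fixed, we may replace $v_0$ by a continuous map at the price of an error that is small uniformly in $\eta$. Hence $\cD$ is closed.

For $s<t$, \eqref{Bary} gives $\E[\gamma(s)|\cF_t]=\gamma(t)-(t-s)V_t$. So the $\cF_s$ measurable increment $\gamma(t)-\gamma(s)-\int_s^tV_u\,du$ has conditional mean zero given $\cF_t$. Such increments over disjoint intervals are orthogonal, and they are bounded by $2R(t-s)$. Refining partitions shows that they vanish.

The function $E(t)=\E|V_t|^2\le R^2$ is nonincreasing, and $\E|V_s-V_t|^2=|E(s)-E(t)|$. Thus
\begin{equation}\label{TimeReg}
\int_0^\infty\sup_{s\ge0,\ |s-t|\le h}\E|V_s-V_t|^2\,dt\le2hR^2.
\end{equation}
In the definition of $f_\eta$ we may therefore replace $\dot\gamma$ by a difference quotient, uniformly on $\cD$. This proves continuity. Finally, let $\varphi_k=\varphi(kh,\gamma(kh))$. Jensen's inequality gives $\E[S(V_{kh})\varphi_{k+1}]\ge\E[S(V_{(k+1)h})\varphi_{k+1}]$, and so
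$$
\sum_{k\ge0}\E\left[S(V_{kh})(\varphi_{k+1}-\varphi_k)\right]\ge-\E[S(V_0)\varphi_0].
$$
We obtain \eqref{KinEnt} by sending $h\to0$ and using \eqref{TimeReg}.
\end{proof}

We say $\eta$ is {\it deterministic} if $\gamma=X(\cdot,\gamma(0))$ almost surely for some Borel map $X$, and {\it monokinetic} if $f_\eta$ is carried by the graph of a Borel map $v(t,x)$. If $\eta\in\cD$ has both properties, Lemma \ref{DLem} shows that $X$ is an entropy solution.

We say $\eta$ is {\it sticky} if it is carried by a set in which any two paths that meet coincide from then on. This set can be taken $\sigma$-compact, so $\cF_t$ is then generated by $\gamma(t)$ up to null sets. A sticky $\eta\in\cD$ is therefore deterministic and monokinetic, and $X$ is a sticky entropy solution.

To measure the failure of these properties, recall that
$$
\|\alpha\wedge\beta\|=\inf_{0\le\chi\le1}\left\{\int\chi\,d\alpha+\int(1-\chi)\,d\beta\right\},
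$$
where $\chi$ may range over continuous functions, Borel functions, or indicators. Fix a rational $r>0$ and disjoint closed balls $A,B\subset\R^d$ with rational centers and radii. Put $\Gamma_A=\{\gamma:\gamma(r)\in A\}$, and likewise for $\Gamma_B$.
\begin{itemize}
\item $\Spl(\eta):=\|\alpha\wedge\beta\|$, where $\alpha$ and $\beta$ are the images of $\eta|_{\Gamma_A}$ and $\eta|_{\Gamma_B}$ under $\gamma\mapsto\gamma(0)$.
\item $\Ov(f,g):=\|\alpha\wedge\beta\|$, where $\alpha$ and $\beta$ are the $(t,x)$ marginals of $f|_{\{t\le r,\,v\in A\}}$ and $g|_{\{t\le r,\,v\in B\}}$. This is nondecreasing and subadditive in each argument.
\item $\Cr(\eta):=\inf\eta(\Gamma\setminus K)$, over compact sets $K$ such that no path of $K\cap\Gamma_A$ meets a path of $K\cap\Gamma_B$ during $[0,r]$.
\end{itemize}

\begin{lem}\label{Defects}
These functionals are upper semicontinuous, and Lipschitz in total variation. If $\Spl(\eta)$, $\Ov(f_\eta,f_\eta)$ or $\Cr(\eta)$ vanishes for all $(r,A,B)$, then $\eta$ is respectively deterministic, monokinetic or sticky.
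\end{lem}
\begin{proof}
The Lipschitz bounds are clear. Since $A$ and $B$ are closed, the first two functionals are infima of upper semicontinuous ones. The pairs in $\Gamma_A\times\Gamma_B$ that meet during $[0,r]$ form a compact set. So if $K$ is allowed in the definition of $\Cr$, a compact neighborhood of $K$ is allowed too, and $\Cr$ is upper semicontinuous.

A probability measure on $\R^d$ that is not a Dirac mass charges two disjoint rational balls. Applying this to conditional laws proves the first two implications. If $\Cr(\eta)=0$, choose allowed sets with $\eta(\Gamma\setminus K_j)<2^{-j}$. Then $\liminf K_j$ has full measure and contains no offending pair. We conclude by intersecting these sets over all $(r,A,B)$.
\end{proof}

\section{Clusters}\label{Clusters}
We identify the line $t\mapsto x+tv$ with $(x,v)\in\R^{2d}$. Under \eqref{Lusin}, let $Y$ be the disjoint union of the open sets $\{y:|y|<R,\ |v_k(y)|<R\}$. On the $k$th of these, put $\ell_y(t)=y+tv_k(y)$. Assigning each point to the first $k$ with $v_0(y)=v_k(y)$, we regard $\rho_0$ as a measure on $Y$. Let $D\subset Y$ be a Borel set of full measure on which its density is positive and $v_k=v_0$. In the setting of Theorem \ref{thm1} we simply take $Y=D$.

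For each finite binary tree $\tau$ we now define a $C^1$ manifold $\Omega_\tau$, whose points are the {\it clusters} of type $\tau$. A cluster has leaves $y_i\in Y$, a list of parameters $\pi$, a birth time and a line $\ell$. For every leaf, $(y_i,\pi)$ will be a local chart. The cluster is {\it regular} at time $t$ if $\partial\ell(t)/\partial y_i$ is invertible in this chart, a condition that does not depend on $i$.

The clusters with one leaf are the {\it singletons} $y\in Y$. They have line $\ell_y$, birth time $0$ and no parameters. If $\tau$ is obtained by joining $\tau'$ and $\tau''$, then $\Omega_\tau$ consists of all
$$
(\omega',\omega'',t,\theta)\in\Omega_{\tau'}\times\Omega_{\tau''}\times\R\times\R
$$
such that $t$ exceeds the birth times of the {\it parents} $\omega'$ and $\omega''$, both parents are regular at $t$, and
\begin{equation}\label{Collide}
\ell'(t)=\ell''(t).
\end{equation}
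The new cluster has the leaves of both parents, parameters $\pi=(\pi',\pi'',t,\theta)$, birth time $t$ and line
$$
\ell=(1-\theta)\ell'+\theta\ell''.
$$
By the implicit function theorem, the collision point $\ell(t)$ together with $\pi$ is a local chart. So are $(\omega',\pi'',t,\theta)$, $(\omega'',\pi',t,\theta)$ and each $(y_i,\pi)$.

We will use the following consequences freely.
\begin{itemize}
\item A cluster is regular at its birth time. Since $\det\partial\ell(t)/\partial y_i$ is a polynomial in $t$, it is regular at all but finitely many times.
\item Tangent vectors, which we call {\it variations}, are the solutions of the linearized equations \eqref{Collide}. Every variation of a subcluster extends to the whole cluster.
\item A $C^1$ map that is a submersion almost everywhere for an absolutely continuous measure sends it to an absolutely continuous measure.
\end{itemize}

We refer to the subclusters of a cluster, leaves included, as its {\it branches}. A branch $e$ has a line $\ell_e$ with velocity $v_e$. It is {\it alive} on $[t_e,t_e^+)$, where $t_e$ is its birth time and $t_e^+$ is the time of its next collision, or $\infty$ if there is none. Suppose all the $\theta$'s lie in $[0,1]$. We give the last branch weight $1$, and divide the weight $w_e$ of each branch between its parents in the proportions $1-\theta_e$ and $\theta_e$. Each leaf $i$ determines a path $\gamma_i\in\Gamma$, which follows its successive descendants. For a measure $\mu$ on $\Omega:=\bigsqcup_\tau\Omega_\tau$ carried by such clusters, set
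$$
\eta_\mu:=\int\sum_iw_i\delta_{\gamma_i}\,d\mu,\qquad\mass(\mu):=\int\sum_iw_i\delta_{y_i}\,d\mu.
$$
The map $\mu\mapsto\eta_\mu$ is continuous, and it does not increase total variation distances.

\begin{defn}
A cluster is {\it proper} if at each collision $0<\theta<1$ and the parents have different velocities. A measure $\mu$ on $\Omega$ is {\it admissible} if it is absolutely continuous, is carried by proper clusters, and satisfies $\mass(\mu)=\rho_0$.
\end{defn}

If $\mu$ is admissible, then $\eta_\mu\in\cD$. Indeed, the cluster and the branch $e$ occupied at time $t$ determine the future of the path, and $\ell_e(t)$ is the weighted average of $\ell_{y_i}(t)$ over the leaves of $e$. The measure $\rho_0$ on singletons is admissible and gives free flight. Any part of an admissible measure may be replaced by singletons with the same $\mass$. So, after a small change in total variation, we may always assume that only finitely many types occur.

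Our first lemma corrects small errors in the initial density.

\begin{lem}\label{Trim}
Let $\mu_k$ be absolutely continuous measures carried by proper clusters, with types in a fixed finite set. Suppose $\|\mass(\mu_k)-\rho_0\|\to0$. Suppose also that for each type and leaf, $\mu_k(y_i\in Z_k)\to0$ whenever $\rho_0(Z_k)\to0$. Then there are admissible $\tilde\mu_k$ with $\|\tilde\mu_k-\mu_k\|\to0$. Each is the sum of a measure below $\mu_k$ and a measure on singletons.
\end{lem}
\begin{proof}
Identifying measures on $Y$ with their densities, let $h_k=\min\{1,\rho_0/\mass(\mu_k)\}$, with $h_k=1$ where the denominator vanishes. Then $h_k\to1$ in $\rho_0$ measure, and so $\int(1-h_k(y_i))\,d\mu_k\to0$ for each leaf. Thus $\mu_k'=\min_ih_k(y_i)\,\mu_k$ satisfies $\|\mu_k'-\mu_k\|\to0$ and $\mass(\mu_k')\le\rho_0$. We add the singletons $\rho_0-\mass(\mu_k')$.
\end{proof}

The second hypothesis holds in particular if the images of $\mu_k$ under $y_i$ converge in total variation to a measure that is absolutely continuous with respect to $\rho_0$.

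A collision with $\theta=0$ has no effect on the paths. The next lemma switches such collisions on.

\begin{lem}\label{Graft}
Let $\nu$ be a finite sum of finite measures. Suppose each of them is absolutely continuous on a slice $\{\theta_e=0\text{ for }e\in J\}$ of some $\Omega_\tau$, and that almost everywhere the other $\theta$'s lie in $(0,1)$ and all leaves lie in $D$. Suppose $\mass(\nu)=\rho_0$. Let $\cW\subset\Omega$ be an open set of full $\nu$ measure, in which almost every cluster with all $\theta$'s in $(0,1)$ is proper. Then $\nu$ is a limit of admissible measures that are carried by singletons and by clusters in $\cW$ of the types occurring in $\nu$.
\end{lem}
\begin{proof}
Up to an arbitrarily small mass, $\nu$ is a finite sum of pieces, each supported in a compact subset of $\cW$ near which all the charts $(y_i,\pi)$ are valid. Consider one piece. For small $\vartheta\in\R^J$, move it in the chart $(y_1,\pi)$ by changing $(\theta_e)_{e\in J}$ from $0$ to $\vartheta$.

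In any chart $(y_i,\pi)$, this move acts on the remaining coordinates by a diffeomorphism that tends to the identity in $C^1$ as $\vartheta\to0$. The densities in these coordinates therefore converge in $L^1$. As the weights converge uniformly, the images under $y_i$ converge in total variation, both with and without the weight $w_i$. Their limits are absolutely continuous with respect to $\rho_0$.

Averaging over $\vartheta\in(0,\delta)^J$ gives an absolutely continuous measure on proper clusters in $\cW$. We let the neglected mass and $\delta$ tend to zero along a diagonal sequence and apply Lemma \ref{Trim}.
\end{proof}

The third lemma is our means of concentrating mass. Let $\mu$ be admissible with finitely many types. For some of these types, suppose a $C^1$ map $\zeta$ from $\Omega_\tau$ to a Euclidean space is given. Disintegrate $\mu|_{\Omega_\tau}=\int\mu^z\,d\lambda(z)$, where $\lambda$ is a probability measure and $\mu^z$ is carried by $\{\zeta=z\}$ and has mass $\mu(\Omega_\tau)$. Draw independent samples $z_1,z_2,\ldots$ from $\lambda$, independently for different types. Let $\mu^{(N)}$ be obtained from $\mu$ by replacing each such $\mu|_{\Omega_\tau}$ with
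$$
\frac1N\sum_{k=1}^N\mu^{z_k}.
$$

\begin{lem}\label{Sample}
Suppose that for each of these types and each leaf $i$, the map $(y_i,\zeta)$ is a submersion $\mu$ almost everywhere. Let $F$ be a functional that is upper semicontinuous and Lipschitz in total variation. Almost surely, $\mu^{(N)}\to\mu$ and there are admissible $\mu_N\to\mu$ with
$$
F(\mu_N)\le F(\mu^{(N)})+o(1).
$$
Apart from singletons, $\mu_N$ is absolutely continuous with respect to $\mu$.
\end{lem}
\begin{proof}
As $(y_i,\zeta)$ has a density, the images of $\mu^z$ and $w_i\mu^z$ under $y_i$ are Bochner integrable functions of $z$ with values in $L^1(Y)$. By the strong law of large numbers in separable Banach spaces (Corollary 7.10 of \cite{LT}), the corresponding images of $\mu^{(N)}$ converge in $L^1$ to those of $\mu$. The scalar strong law, applied to a countable convergence determining family of functions, gives $\mu^{(N)}\to\mu$.

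Next replace each $\mu^{z_k}$ by the $\lambda$ average of $\mu^z$ over $|z-z_k|<\delta$. This average is absolutely continuous with respect to $\mu$. Almost surely each $z_k$ is a Lebesgue point of the countably many functions of $z$ just considered. So, as $\delta\to0$, the resulting measure tends to $\mu^{(N)}$ in the same two senses. Choose $\delta=\delta_N$ so small that these errors, and the increase in $F$, are below $1/N$. Then apply Lemma \ref{Trim}.
\end{proof}

We can already prevent particles from splitting.

\begin{prop}\label{NoSplit}
Let $\mu$ be admissible, and fix $(r,A,B)$ and $\epsilon>0$. There are admissible $\tilde\mu$ arbitrarily close to $\mu$ with $\Spl(\eta_{\tilde\mu})<2\epsilon$. Apart from singletons, they are absolutely continuous with respect to $\mu$.
\end{prop}
\begin{proof}
1. Assume $\mu$ has finitely many types. Let $i\ne j$ be leaves of a proper cluster, and let $e$ be the first branch descending from both. In the chart $(y_j,\pi)$, changing $t_e$ leaves the parent containing $j$ fixed. It displaces the other parent at a rate equal to the difference of their velocities. Hence $\partial y_i/\partial t_e\ne0$.

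By Fubini's theorem there is a vector $n$ such that $(y_j,n\cdot y_i)$ is a submersion $\mu$ almost everywhere, for all types and all $i\neq j$. This pair then has a density. In particular, the leaves of almost every cluster have distinct positions in $\R^d$. After replacing a small part of $\mu$ by singletons, we can partition $\R^d$ into finitely many Borel cells so that no cluster has two leaves in one cell.

2. Call a leaf {\it red} if $\gamma_i\in\Gamma_A$ and {\it blue} otherwise. Write the red part of $\mass(\mu)$ as $p\rho_0$. Then
$$
\Spl(\eta_\mu)\le\int\min\{p,1-p\}\,d\rho_0.
$$
Fix a cell $U$, and let $U'=\{y\in U:\epsilon\le p(y)\le1-\epsilon\}$. Let $U_h$ be the set of $y\in U'$ at which the fractional part of $n\cdot y/h$ is less than $p(y)$. On clusters with a leaf $y_i\in U'$, multiply $\mu$ by
$$
\frac{1_{U_h}(y_i)}{p(y_i)}\ \text{ if this leaf is red},\qquad\frac{1-1_{U_h}(y_i)}{1-p(y_i)}\ \text{ if it is blue}.
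$$
This does not change $\mass(\mu)$ on $U$, and the new red fraction is $0$ or $1$ on $U'$.

The multiplier is at most $1/\epsilon$, and it has mean one as a periodic function of $n\cdot y_i/h$. We apply the Riemann-Lebesgue lemma to the density of $(y_j,n\cdot y_i)$, first for piecewise constant $p$ and then by uniform approximation of $p$. It shows that, as $h\to0$, the red and blue parts of $\mass$ outside $U$ converge in $L^1$ to their original values. In the same way the new measure tends to $\mu$.

Lemma \ref{Trim} now gives an admissible measure near $\mu$ for which $\int_U\min\{p,1-p\}\,d\rho_0\le\epsilon\rho_0(U)+o(1)$, while $p$ has changed by $o(1)$ in $L^1(\rho_0)$ outside $U$. Treating the cells one after another proves the claim.
\end{proof}

\section{Examples}\label{Examples}
\begin{ex}
If $v_0(y)=-y$, all particles meet at time $1$ and none is regular then, so (G1) fails. If $v_0(y)=(u(y_1),0,\ldots,0)$, the vectors in (G2) lie in a plane. So (G2) fails for $d\ge2$ as soon as some particle meets a regular one. Theorem \ref{thm2} covers both cases.
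\end{ex}

Such behavior is removed by almost any polynomial perturbation.

\begin{proof} (of Proposition \ref{GenProp}) Let $M$ be the dimension of the space of polynomials $P$. For $y\ne y'$, Hermite interpolation lets us prescribe, by the choice of $P$, the derivatives of $v_0=v+P$ up to order $1$ at $y$ and up to order $2d+2$ at $y'$.

1. For $y\neq y'$ and $t>0$, the map
$$
(y,y',t,P)\mapsto\big(\ell_y(t)-\ell_{y'}(t),\ I+t\nabla v_0(y),\ I+t\nabla v_0(y')\big)
$$
is therefore a submersion. The singular matrices form a finite union of submanifolds of positive codimension. So the meetings at which neither particle is regular lie in finitely many submanifolds of dimension at most $(2d+1+M)-(d+2)=d+M-1$. Their projection to the variables $(y,P)$ is a null set. By Fubini's theorem, (G1) holds for almost every $P$.

2. Let ${\cal M}$ be the manifold of those $(y,y',t,P)$ for which $y$ meets $y'$ at time $t$ and $y'$ is regular then. The variables $(y,t,P)$ form local charts of ${\cal M}$. Let $y'(s)$ be the particle near $y'$ that meets $y$ at time $s$, and put $u(s)=v_0(y'(s))-v_0(y)$. Then $y'(s)=y-su(s)$, so the vectors in (G2) include $(-su(s),u(s))$ for $s$ near $t$. Call a point of ${\cal M}$ {\it flat} if the derivatives of order at most $2d+2$ of the curve $(u(s),(s-t)u(s))$ at $s=t$ fail to span $\R^{2d}$.

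Differentiating at $s=t$, we find $(I+t\nabla v_0(y'))\dot y'=-u\neq0$ and, for $j\ge2$,
$$
(I+t\nabla v_0(y'))\,u^{(j)}=\nabla^jv_0(y')[\dot y',\ldots,\dot y']+\text{terms with lower derivatives of }v_0.
$$
Fix $y,y',t$ and the derivatives of order at most one at $y$ and $y'$. Then flatness is an algebraic condition on $P$, and $u^{(2)},\ldots,u^{(2d+2)}$ can be given any values. Choose the values $0,b_1,0,b_2,\ldots,b_d,0$, where $b_1,\ldots,b_d$ is a basis. The derivatives $(u^{(j)},ju^{(j-1)})$ of the curve then span $\R^{2d}$. So the algebraic condition is nontrivial, and the flat points form a null subset of ${\cal M}$.

It follows that for almost every $(y,P)$, flat meetings occur only at a null set of times. The set of times at which $y$ meets a regular particle of $D$ is open. If it intersects $I$, then $I$ contains the time of such a meeting that is not flat, and (G2) follows.
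\end{proof}

\section{Entropy solutions}\label{EntSec}
Fix a vector $n\ne0$. The affine function $n\cdot\ell_e(t)$, which we view as a point of $\R^2$, describes a moving hyperplane that contains the branch $e$. The next lemma says that fixing this hyperplane does not confine any leaf to a null set.

\begin{lem}\label{Sheet}
Let $e$ be a branch that is not a leaf, and put $\zeta=n\cdot\ell_e$. Consider the proper clusters in which the parents at each collision have different values of $n\cdot v$. At almost every such cluster, $(y_i,\zeta)$ is a submersion for each leaf $i$.
\end{lem}
\begin{proof}
1. Suppose $i$ is a leaf of $e$, say of its parent $e'$. In the chart $(y_i,\pi)$, vary only $t_e$ and $\theta_e$. Then $e'$ stays fixed, and
$$
\zeta(s)=n\cdot\ell_{e'}(s)+(s-t_e)g,\qquad g=\theta_e\,n\cdot(v_{e''}-v_{e'}),
$$
where $v_{e''}$ does not depend on $\theta_e$. Both $g$ and $\partial g/\partial\theta_e$ are nonzero. So $\partial\zeta/\partial t_e$ and $\partial\zeta/\partial\theta_e$ are linearly independent, as required. The other parent is symmetric.

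2. In particular $\zeta$ is a submersion. Call a variation {\it tangential} if $\delta\zeta=0$. It remains to show that tangential variations move each of the other leaves in every direction.

For $\xi\perp n$, move the birth point of $e$ by $\xi$. Keep $t_e$ and the parameters of both parents fixed, and adjust $\theta_e$ so that $n\cdot\delta v_e=0$. This variation is tangential, and
$$
\delta\ell_e(s)=\xi+(s-t_e)L\xi
$$
for a linear map $L$ of $n^\perp$ into itself. So, for all but finitely many $s$, tangential variations give $\delta\ell_e(s)$ any value in $n^\perp$. The exceptional times depend only on the subcluster $e$, while the time $t$ of its next collision is an independent coordinate. Thus $t$ is not exceptional for almost every cluster.

Let $b$ be the partner of $e$ at this collision, and $c$ the resulting branch. Vary $t$ as well, keeping the parameters of $b$ fixed. Then
$$
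\delta\ell_b(t)=\delta\ell_e(t)+(v_e-v_b)\delta t,\qquad\delta\ell_c(t)=\delta\ell_e(t)+(v_e-v_c)\delta t.
$$
Neither $v_e-v_b$ nor $v_e-v_c$ lies in $n^\perp$, so each right side can take any value in $\R^d$. Since $b$ is regular at $t$, each of its leaves can be moved in every direction.

Moreover, tangential variations of $c$ move $\ell_c(s)$ in every direction when $s=t$, and hence for all but finitely many $s$. For almost every cluster this includes the time of the next collision of $c$. We repeat the argument there, now without varying the time, and continue until every leaf has been reached.
\end{proof}

\begin{proof} (of Theorem \ref{thm2}) Let $\cX\subset\cD$ be the closure of $\{\eta_\mu:\mu\text{ admissible}\}$. Fix $(r,A,B)$, $\epsilon>0$ and an admissible $\mu$ with finitely many types. We will approximate $\eta_\mu$ by elements of $\cX$ for which $\Ov$ is small.

For a measure on $\Omega$, decompose the associated measure $f$ according to the branch that is occupied:
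$$
f=f^0+\sum_ef^e.
$$
Here $f^0$ is the contribution of the leaves before their first collision, and $e$ runs over the other branches of all types. Each term depends continuously on the measure on $\Omega$, and
\begin{equation}\label{Sub}
\Ov(f,f)\le\Ov(f^0,f^0)+\sum_e\big(\Ov(f^e,f)+\Ov(f,f^e)\big).
\end{equation}

1. We first make $\Ov(f^0,f^0)$ small. Let $G$ be the set of points $(t,\ell_{y'}(t))$ where $y'\in D$ has velocity in $B$ and is regular at $t$. The map $(t,y')\mapsto(t,\ell_{y'}(t))$ is a local diffeomorphism at regular points. So $G$ is a Borel set, and we can select such a particle $y'(t,x)$ in a Borel way for $(t,x)\in G$. The part of $f^0$ with velocity in $B$ is carried by $G$.

Consider a leaf $i$ with velocity in $A$. Let $I_i$ be the set of positive times $s<\min\{r,t_i^+\}$ at which $y_i$ is regular and $(s,\ell_{y_i}(s))\in G$. If $|I_i|>0$, choose $s_i$ uniformly from the earliest part of $I_i$ having measure $\min\{\epsilon,|I_i|\}$. Replace the leaf by its collision with $y'(s_i,\ell_{y_i}(s_i))$ at time $s_i$, with $\theta=0$. Do this independently for all such leaves.

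We obtain a measure $\nu$ with $\eta_\nu=\eta_\mu$. It is absolutely continuous on slices, because the old coordinates and the times $s_i$ form charts there. Under $\nu$, a leaf with velocity in $A$ spends time at most $\epsilon$ in $G$ before time $r$ and before its first collision. The added leaves have no weight. Hence $\Ov(f^0,f^0)\le\epsilon$ for $\nu$.

Apply Lemma \ref{Graft}, with $\cW$ the set of clusters in which colliding branches have different velocities. By upper semicontinuity we get an admissible $\mu'$, with finitely many types and $\eta_{\mu'}$ as close to $\eta_\mu$ as we wish, for which $\Ov(f^0,f^0)<2\epsilon$.

2. The vectors $n$ for which $n\cdot A$ and $n\cdot B$ are disjoint form a nonempty open set. By Fubini's theorem, we can choose one such that $\mu'$ almost every cluster is of the kind considered in Lemma \ref{Sheet}. Fix one of the finitely many branches $e$ in \eqref{Sub}, and form the sampled measure $\mu'^{(N)}$ with $\zeta=n\cdot\ell_e$.

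For this measure, $f^e$ is carried by $N$ moving hyperplanes $\{n\cdot x=z_k(t)\}$. A line spends positive time in one of them only if $n\cdot v$ equals its speed $\dot z_k$. So the union of the hyperplanes with speed in $n\cdot A$ carries the part of $f^e$ with velocity in $A$, and is null for the part of $f$ with velocity in $B$. Thus $\Ov(f^e,f)=0$, and likewise $\Ov(f,f^e)=0$.

Lemma \ref{Sample} now provides an admissible measure, arbitrarily close to $\mu'$, for which these two terms are as small as we please. It has no new types other than singletons, and $n$ remains a valid choice for it. We may therefore treat the branches $e$ one after another. By upper semicontinuity, each step can be taken so small that it preserves the strict bounds already obtained. In view of \eqref{Sub}, we arrive at $\Ov(f,f)<3\epsilon$.

3. By steps 1 and 2, Proposition \ref{NoSplit} and Lemmas \ref{DLem} and \ref{Defects}, the sets
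$$
\{\eta\in\cX:\Ov(f_\eta,f_\eta)<1/k\},\qquad\{\eta\in\cX:\Spl(\eta)<1/k\}
$$
are open and dense in the compact space $\cX$, for all $k$ and all $(r,A,B)$. Baire's theorem implies that the deterministic and monokinetic measures are dense in $\cX$. Each of them gives an entropy solution.

Finally, $\int\max_{t\le T}|\gamma(t)-\gamma(0)-tv_0(\gamma(0))|\,d\eta$ is continuous on $\cD$, again because the law of $\gamma(0)$ is fixed. It vanishes for free flight, which belongs to $\cX$. This gives \eqref{Close}.
\end{proof}

\section{Sticky solutions}\label{StickySec}
We now adopt the hypotheses of Theorem \ref{thm1}. For $y\in D$, let
$$
\sigma(y):=\inf\{t>0: y\text{ meets at time $t$ a particle that is regular at }t\}\in[0,\infty].
$$
By the implicit function theorem, such a meeting persists when $y$ and $t$ are perturbed. So $\sigma$ is upper semicontinuous, and $\sigma(y)<t$ for each time $t$ in the set above. We call a cluster {\it timely} if it is a singleton or if $\sigma(y_i)<t_i^+$ for all of its leaves. This is an open condition.

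A {\it chain} is a cluster in which a {\it main} leaf $y$ collides in turn with $4d$ further leaves $y_1,\ldots,y_{4d}$, at times $s_1<\cdots<s_{4d}$ and with parameters $\theta_1,\ldots,\theta_{4d}$. We say it is {\it idle} if all $\theta_j=0$, and each of the two groups
$$
\{\ell_{y_j}-\ell_y\}_{j\le2d},\qquad\{\ell_{y_j}-\ell_y\}_{j>2d}
$$
is a basis of $\R^{2d}$. A {\it funnel} is the cluster formed by two chains colliding at a {\it release time} $t^*$, with a parameter $\theta^*\in(0,1)$. It is an {\it idle funnel over $y$} if both chains are idle with main leaf $y$. Its line is then $\ell_y$, and it is regular exactly when $y$ is.

\begin{lem}\label{Funnel}
For almost every $y$ and every $t^+>\sigma(y)$, there is an idle funnel over $y$ with $t^*<t^+$. Every funnel sufficiently close to an idle one has the following properties.\\
(i) It is timely.\\
(ii) For each of its leaves $i$, the map $(y_i,\ell,t^*)$ is a submersion, where $\ell$ is its line.\\
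(iii) The difference of the velocities of its two chains is a submersion.
\end{lem}
\begin{proof}
The times before $t^+$ at which $y$ meets a regular particle form a nonempty open set. Take two disjoint intervals in this set, and use (G2) to find a basis in each. By perturbing the meeting times, we can make them distinct and avoid the finitely many times at which $y$ is not regular. Any later $t^*<t^+$ at which $y$ is regular completes the funnel.

Properties $(i)$--$(iii)$ are open, so it suffices to check them at an idle funnel. There each leaf meets a regular particle at the time of its first collision, which gives $(i)$.

Let $\ell'$ be the line of the first chain. At an idle chain, $\partial\ell'/\partial\theta_j=\ell_{y_j}-\ell_y$. So varying the $\theta_j$ of either group produces any variation of $\ell'$. The same holds for the line $\ell''$ of the second chain. The only constraint between the chains at fixed $t^*$ is $\delta\ell'(t^*)=\delta\ell''(t^*)$, and $(iii)$ follows.

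We claim that $\delta y_i$ and $\delta\ell'(t^*)$ can be prescribed independently, for each leaf $i$ of the first chain. Note that the leaf $y_j$ is a locally invertible function of the position of the chain at time $s_j$. If $i$ is the main leaf or belongs to the first group, we obtain $\delta y_i$ by moving the main leaf. We then correct $\delta\ell'$ using the second group, which does not affect $y_i$. If $i$ belongs to the second group, we use the first group to produce a variation of the line with prescribed values at the two times $s_i$ and $t^*$. This proves the claim.

Given $\delta y_i$ and $\delta\ell$, choose a variation of the first chain with this $\delta y_i$ and with $\delta\ell'(t^*)=\delta\ell(t^*)$. Then choose a variation of the second chain with
$$
\delta\ell''=\frac{\delta\ell-(1-\theta^*)\delta\ell'}{\theta^*}.
$$
The constraint is met, and the line of the funnel varies by $\delta\ell$. As $t^*$ is a coordinate and the two chains play symmetric roles, $(ii)$ holds.
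\end{proof}

For a tree $\tau$, let $\hat\tau$ be the tree obtained by replacing each leaf with a funnel. In a cluster of type $\hat\tau$, we call the complete funnels and their descendants the {\it trunk branches}. Let $\zeta$ be the list consisting of the release times, the line of the last branch, and the time, parameter $\theta$ and relative velocity of each collision between trunk branches. Working backward in time, we see that $\zeta$ determines the lines and lifetimes of all trunk branches. Its entries are free coordinates for the solutions of the equations \eqref{Collide} on the trunk.

\begin{lem}\label{Trunk}
Consider the open set of clusters of type $\hat\tau$ whose funnels satisfy Lemma \ref{Funnel}(ii), and in which $0<\theta<1$ at each collision between trunk branches. Let $e$ be a trunk branch.\\
(i) On this set, $\ell_e$ and each $(y_i,\zeta)$ are submersions.\\
(ii) For almost every cluster in this set and every other branch $g$ that is neither an ancestor nor a descendant of $e$, we have $\ell_g(s)\ne\ell_e(s)$ for all $s<t_e^+$.
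\end{lem}
\begin{proof}
By Lemma \ref{Funnel}$(ii)$, any variation of $\zeta$ can be realized by varying the funnels, while also prescribing the variation of any one leaf. This proves $(i)$, since a translation of the last line translates all trunk lines.

For $(ii)$, the existence of $g$ means that $e$ collides with a partner $b$. Let $\xi\in\R^d$, $c\in\R$ and $\kappa(s)=(s-t_e^+)\xi$. Vary the lines of $e$ and its trunk ancestors by $\kappa$, and those of $b$ and its trunk ancestors by $c\kappa$. Vary all remaining trunk lines by
$$
\frac{w_e+cw_b}{w_e+w_b}\,\kappa.
$$
This respects the equations \eqref{Collide}. The branch $g$ belongs to the second or the third part of the cluster. Choose $c$ so that the trunk lines of that part are not varied, and do not vary its funnels. Then $\delta(\ell_e-\ell_g)(s)=(s-t_e^+)\xi$.

Consequently, the pairs $(\omega,s)$ with $s<t_e^+$ and $\ell_e(s)=\ell_g(s)$ form a $C^1$ manifold of dimension $\dim\Omega_{\hat\tau}+1-d$. Since $d\ge2$, its projection to $\Omega_{\hat\tau}$ is a null set.
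\end{proof}

\begin{proof} (of Theorem \ref{thm1}) Let $\cX\subset\cD$ now be the closure of the measures $\eta_\mu$ with $\mu$ admissible and carried by timely clusters. It contains free flight. Fix $(r,A,B)$, $\epsilon>0$ and one such $\mu$. We will approximate $\eta_\mu$ by elements of $\cX$ with $\Cr<3\epsilon$. By Proposition \ref{NoSplit}, we may assume that $\mu$ has finitely many types and that $\Spl(\eta_\mu)<\epsilon$.

1. By inner regularity and Lusin's theorem, there are disjoint compact sets $K_A,K_B\subset D$ with the following properties. Condition (G1) holds at each of their points, and $\sigma$ is continuous on their union. Moreover, outside a set of $\eta_\mu$ measure less than $2\epsilon$, each path starts in $K_A\cup K_B$, the paths of $\Gamma_A$ start in $K_A$, and those of $\Gamma_B$ start in $K_B$.

We claim there is $\delta>0$ such that
\begin{equation}\label{Apart}
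|\ell_y(t)-\ell_{y'}(t)|\ge\delta\quad\text{for } y\in K_A,\ y'\in K_B,\ 0\le t\le\min\{r,\sigma(y)+\delta,\sigma(y')+\delta\}.
\end{equation}
If not, compactness gives $y\in K_A$ and $y'\in K_B$ that meet at a time $t\le\min\{\sigma(y),\sigma(y')\}$. By (G1) one of them, say $y'$, is regular at $t$. But then $\sigma(y)<t$, a contradiction.

2. Replace each leaf $y_i$ having $\sigma(y_i)<\infty$ by an idle funnel over $y_i$, with release time less than $\min\{t_i^+,\sigma(y_i)+\delta\}$. Since the clusters are timely, Lemma \ref{Funnel} makes this possible almost surely, and the only leaves not replaced are singletons. The available funnels form an open subset of a manifold whose coordinates are the meeting times, $t^*$ and $\theta^*$. We choose among them independently at random, with densities that depend measurably on the cluster. The resulting measure $\nu$ is absolutely continuous on slices, and $\eta_\nu=\eta_\mu$.

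Let $i$ be a main leaf of a funnel with release time $t^*$, or a singleton, in which case we put $t^*=\infty$. Call this leaf {\it good} if there is $y\in K_A\cup K_B$ such that
\begin{itemize}
\item $|\gamma_i(t)-\ell_y(t)|<\delta/2$ for $0\le t\le\min\{r,t^*\}$;
\item $\min\{r,t^*\}<\sigma(y)+\delta$;
\item $y\in K_A$ if $\gamma_i\in\Gamma_A$, and $y\in K_B$ if $\gamma_i\in\Gamma_B$.
\end{itemize}
This is an open condition on the cluster. Taking $y=y_i$, we see that the good leaves have total weight more than $1-2\epsilon$ under $\nu$. The same is then true for every measure sufficiently close to $\nu$.

Apply Lemma \ref{Graft}. We take $\cW$ to consist of the singletons and of the clusters whose funnels have the properties in Lemma \ref{Funnel} and whose colliding branches have different velocities, except possibly at the release times. By property $(iii)$, they almost always differ at those times too. We obtain an admissible $\mu'$ on timely clusters, with $\eta_{\mu'}$ as close to $\eta_\mu$ as we wish, whose good leaves have weight more than $1-2\epsilon$.

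3. Form the sampled measure $\mu'^{(N)}$, using the map $\zeta$ of Lemma \ref{Trunk} on each type other than the singletons. By Lemma \ref{Trunk}$(i)$, Lemma \ref{Sample} applies. So, almost surely, the good leaves still have weight more than $1-2\epsilon$ when $N$ is large. There are now only finitely many trunk lines.

Almost surely, $\mu'^{(N)}$ almost every cluster has two further properties.
\begin{itemize}
\item[(a)] The conclusion of Lemma \ref{Trunk}$(ii)$ holds for it, unless it is a singleton.
\item[(b)] None of its lines meets a trunk line of any sample other than its own. (A singleton has no sample of its own.)
\end{itemize}
Property (a) holds $\mu'$ almost everywhere, and so passes to almost every conditional measure. For (b), each trunk line has an absolutely continuous law on $\R^{2d}$ by Lemma \ref{Trunk}$(i)$, and it is independent of the other samples. The lines that meet a given line form a set of dimension $d+1<2d$. So (b) follows from Fubini's theorem.

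4. Take good leaves of two clusters with properties (a) and (b), and suppose their paths $\gamma\in\Gamma_A$ and $\gamma'\in\Gamma_B$ meet at a time $t\le r$. By \eqref{Apart} and the definition of a good leaf, $t$ must exceed at least one of the two release times. So one path, say $\gamma$, is on a trunk branch $e$ at time $t$.

By (b), the two clusters come from the same sample. Hence $e$ has the same line and lifetime in both, as do its descendants. Let $g$ be the branch occupied by $\gamma'$ at time $t$. If $g=e$, then $\gamma(r)=\gamma'(r)$, which is impossible because $A\cap B=\emptyset$. Otherwise $g$ and $e$ are distinct branches alive at the same time. Neither then descends from the other, and their meeting contradicts (a).

Passing to compact sets of such leaves, we conclude that $\Cr(\eta_{\mu'^{(N)}})\le2\epsilon$. By Lemma \ref{Sample}, there are admissible measures $\tilde\mu$ on timely clusters, arbitrarily close to $\mu'$, with $\Cr(\eta_{\tilde\mu})<3\epsilon$.

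5. Thus $\{\eta\in\cX:\Cr(\eta)<1/k\}$ is open and dense in $\cX$, for all $k$ and all $(r,A,B)$. By Baire's theorem and Lemma \ref{Defects}, the sticky measures are dense in $\cX$. Each of them gives a sticky entropy solution, and \eqref{Close} follows as in the proof of Theorem \ref{thm2}.
\end{proof}

\begin{proof} (of Corollary \ref{NonUniq}) In either setting we have found solutions $\eta_k$ that converge to free flight $\eta$, and so $f_{\eta_k}\to f_\eta$. Each $f_{\eta_k}$ is determined by the corresponding pair $(\rho,v)$ and is carried by a graph, whereas $f_\eta$ is not. Hence infinitely many of these pairs are distinct.

If two particles of the open set $D$ meet when both are regular, their neighbors form two streams that fill a common open set of space and time. These streams have positive densities and different velocities there, so free flight is not monokinetic.
\end{proof}

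\end{document}
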